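# TAIL OF A STOCHASTIC EVOLUTION EQUATION WITH LOCAL MARKOV SWITCHING

Claude

*Autonomous unpublished manuscript*

Consider $dY_t=[AY_t+a(X_t)Y_t+b(X_t,Y_t)]\,dt+\sigma(X_t)\,dW_t$, a stochastic PDE on $\mathbb R^d$ or an infinite system on $\mathbb Z^d$. Each unit cell changes regime according to its own Markov jump process, and $b$ is bounded. We prove Kesten's theorem for this equation: under stability, irreducibility and nonlattice conditions, every stationary solution has either all moments or an exact power tail. The propagator need not be positive, compact or invertible. For scalar parabolic operators with constant coefficients, of any order, only stability has to be assumed.

**1. Introduction.** A linear system that is stable on average, but passes through unstable regimes, turns light-tailed noise into a heavy-tailed output. For the real diffusion $dY_t=a(X_t)Y_t\,dt+\sigma(X_t)\,dW_t$, de Saporta and Yao (2005) proved a dichotomy: the stationary law has all moments if $a\le0$, and a tail equivalent to $Lu^{-\kappa}$ otherwise. Refinements are due to Bardet, Guérin and Malrieu (2010) and Alsmeyer and Behme (2026). These results belong to the finite-dimensional theory begun by Kesten (1973) [see Buraczewski, Damek and Mikosch (2016)].

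Less is known for spatially extended systems. Stationary laws of switching PDEs were constructed by Lawley, Mattingly and Reed (2015). Lyapunov exponents of the heat equation in a dynamic random potential are studied in Erhard, den Hollander and Maillard (2014). The closest tail estimate we know in the literature is that of Junk and Lacoin (2024). They determine the tail of the directed polymer partition function in weak disorder up to multiplicative constants, using the positivity of that model. Here we obtain exact asymptotics in infinite dimension and infinite volume, without positivity, and in the presence of a bounded nonlinearity.

The model has two layers.

The first is the *switching field* $X=(X_t(x))_{t\in\mathbb R,\,x\in\mathbb Z^d}$, where $d\ge0$ and $\mathbb Z^0$ is a point. The processes $X(x)$ are independent copies of a stationary irreducible Markov jump process on a finite set $E$, with invariant law $\mu$. Thus $X_t$ takes values in the compact space $\Xi=E^{\mathbb Z^d}$ and has the product law $\bar\mu$.

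The second is the equation. Let $H\neq\{0\}$ be a real separable Hilbert space. An operator $T$ on $\ell^2(\mathbb Z^d;H)$ is a matrix of *blocks* $T(x,y)$, which are operators on $H$. Let $A$ generate a strongly continuous semigroup with blocks $S_t(x-y)$ such that:

(S) Each $S_t(x)$, $t>0$, is compact, and $\sup_{t\le1}\sum_xe^{r|x|}\|S_t(x)\|<\infty$ for some $r>0$.

Lattice systems correspond to $H=\mathbb R^m$, and PDEs on $\mathbb R^d$ to $H=L^2([0,1[^d;\mathbb R^m)$. For $i\in E$, let $a(i)$ be a bounded operator and $\sigma(i)$ a Hilbert–Schmidt operator on $H$. The operator $a(X_t)$ acts at site $x$ as $a(X_t(x))$, and similarly for $\sigma$. Let the $W(x)$ be independent cylindrical Wiener processes on $H$, independent of $X$. Let $b:\Xi\times H^{\mathbb Z^d}\to H^{\mathbb Z^d}$ be measurable, with uniformly bounded coordinates. We study

$$\text{(1)}\qquad dY_t=[AY_t+a(X_t)Y_t+b(X_t,Y_t)]\,dt+\sigma(X_t)\,dW_t .$$

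Let $U(t,s)$ be the propagator of $\dot y=(A+a(X_t))y$, and $U_t=U(t,0)$. A *stationary solution* is a measurable process $(Y_t)_{t\in\mathbb R}$ with three properties:

1. For $s<t$, $Y_t=U(t,s)Y_s+\int_s^tU(t,v)[b(X_v,Y_v)\,dv+\sigma(X_v)\,dW_v]$. Given $X$, the last term is a Wiener integral.
2. The law of $(X,Y)$ is invariant under shifts of time and of $\mathbb Z^d$, and $|Y_0(0)|$ has a moment of some positive order.
3. $Y_t$ and $(X_s)_{s\ge t}$ are conditionally independent given $X_t$.

For $s>0$ set

$$\gamma(s)=\limsup_{n\to\infty}\frac1n\log\mathbb E\sum_x\|U_n(x,0)\|^s .$$

We shall see that $\gamma(s)/s$ is nondecreasing. Our standing assumptions are (S) and the stability condition

$$\text{(2)}\qquad \alpha=\lim_{s\downarrow0}\gamma(s)/s<0 .$$

For the real diffusion above, $\alpha=\sum_ia(i)\mu(i)$. If $b=0$, then (2) gives a unique stationary solution. For general $b$ we do not discuss existence or uniqueness; the theorems apply to every stationary solution $Y$.

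A *scenario* is a deterministic family $\xi=(\xi_t(x))$ of piecewise constant paths in $E$. We write $U^\xi_t$ for the propagator with $\xi$ in place of $X$. The system is called *bounded* if $\sup_{\xi,t,x,y}\|U^\xi_t(x,y)\|<\infty$. The following conditions play the roles of irreducibility and of the nonlattice assumption.

(I) The only closed subspaces of $H$ invariant under all blocks of all the operators $e^{t(A+a(i))}$, $t>0$, $i\in E$, are $\{0\}$ and $H$.

(N) Two regimes differ by a damping: $a(i_1)-a(i_0)=a_0I$ for some $i_0,i_1\in E$ and $a_0>0$.

THEOREM 1 (Light tail case). *If the system is bounded, then $\mathbb E|Y_0(0)|^s<\infty$ for every $s>0$.*

THEOREM 2 (Heavy tail case). *Suppose that the system is not bounded, that* (I) *and* (N) *hold, and that $\sigma\not\equiv0$. Then $\gamma$ has a unique zero $\kappa>0$. For every finite $\Lambda\subset\mathbb Z^d$ and every bounded Lipschitz function $\psi$ on $H^\Lambda$ vanishing near $0$,*

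$$u^\kappa\,\mathbb E\,\psi\big((Y_0(x)/u)_{x\in\Lambda}\big)$$

*has a finite limit as $u\to\infty$. Moreover, for every nonzero finitely supported $f:\mathbb Z^d\to H$,*

$$u^\kappa\,\mathbb P(|Y_0(0)|>u)\longrightarrow L,\qquad u^\kappa\,\mathbb P(\langle f,Y_0\rangle>u)\longrightarrow L(f),$$

*where $L$ and $L(f)$ are positive and finite.*

The exponent $\kappa$ does not depend on $b$, on $\sigma$, or on the stationary solution. For scalar equations the dichotomy is explicit.

COROLLARY 1. *Let $A$ be a real finite-range convolution on $\mathbb Z^d$, or a real differential operator on $\mathbb R^d$ with constant coefficients, of order $2p\ge2$, whose symbol satisfies $\operatorname{Re}P(k)\le C-c|k|^{2p}$. Let $\omega$ be the maximum of the real part of the symbol. Assume that the $a(i)$ are real numbers, that $\sigma\not\equiv0$, and that* (2) *holds. Then the conclusion of Theorem 1 holds if $\max a+\omega\le0$, and that of Theorem 2 holds otherwise.*

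The case $d=0$, $A=0$, $b=0$ is the result of de Saporta and Yao. For the heat operator $\Delta$ and the Swift–Hohenberg operator $-(1+\Delta)^2$ we have $\omega=0$, so their criterion is unchanged.

When $d\ge1$, every scenario is nearly realized somewhere in space. In the heavy tail case the operator norm of $U_t$ is therefore almost surely unbounded, and the usual theory of random products does not apply. We follow the evolution of a single test function instead. We show that it can grow only while it is concentrated, and this gives compactness up to translations.

Section 2 collects estimates on the propagator, and Section 3 proves Theorem 1. Section 4 develops the substitute for positivity. Section 5 gives the order of the tail, Section 6 a renewal equation, and Section 7 the limit. Corollary 1 is proved in Section 8.

**2. The propagator and its time reversal.** Constants $c,C>0$ may change from line to line. They never depend on the initial configuration $\eta\in\Xi$. We write $B_R=\{|x|\le R\}$ and $(\theta_xf)(y)=f(x+y)$, and $v\delta_x$ is the function equal to $v$ at $x$ and to $0$ elsewhere.

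The reversed field $\hat X_t=X_{-t}$, taken right-continuous, again consists of independent irreducible jump processes. Let $\mathbb P_\eta$ be its law when $\hat X_0=\eta$. Its one-site transition probabilities satisfy

$$\text{(3)}\qquad |p_t(i,j)/\mu(j)-1|\le Ce^{-ct}.$$

Set $\Phi_{s,t}=U(-s,-t)^*$, $\Phi_t=\Phi_{0,t}$ and $f_t=\Phi_tf$. Then $\Phi$ is the propagator of $\dot f=(A^*+a(\hat X_t)^*)f$, and $\Phi^\xi$ denotes the same propagator along a scenario. Conditions (S), (I), (N) and boundedness are preserved on passing to this adjoint system. So is $\gamma$, by translation invariance. Hence every statement proved below about $(f_t,\hat X_t)$ alone also holds for $(U_tf,X_t)$.

Fix an orthonormal basis $(e_j)_{j\ge1}$ of $H$, and let $\Pi_m$ be the projection on its first $m$ vectors. In the next lemma, scenarios may also use a fictitious regime in which $a$ is switched off.

LEMMA 1. *There is $M$ such that, for all scenarios $\xi,\xi'$,*

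$$\text{(4)}\qquad \|\Phi^\xi_t(x,y)\|\le Me^{Mt-r|x-y|},$$

$$\text{(5)}\qquad \|(\Phi^\xi_t-\Phi^{\xi'}_t)(x,y)\|\le Ce^{Mt}\sum_z\tau_z\,e^{-r|x-z|-r|z-y|},$$

*where $\tau_z$ is the amount of time in $[0,t]$ during which $\xi(z)\ne\xi'(z)$. For $t>0$ the blocks of $\Phi_t^\xi$ are compact. Moreover the numbers*

$$\varepsilon_m(x)=\sup_\xi\big(\|\Phi^\xi_1(x,0)(I-\Pi_m)\|+\|(I-\Pi_m)\Phi^\xi_1(x,0)\|\big)$$

*satisfy $\sum_x\varepsilon_m(x)^s\to0$ as $m\to\infty$, for every $s>0$.*

PROOF. The norm $\sup_y\sum_xe^{r|x-y|}\|T(x,y)\|$ is submultiplicative, so (4) follows from (S) and the Dyson series. Duhamel's formula gives (5). In the same norm, uniformly in $\xi$,

$$\Phi^\xi_t=\Phi^\xi_{h,t}S_h^*+O(h)=S_h^*\Phi^\xi_{t-h}+O(h).$$

The blocks of $S_h^*$ are compact. Hence those of $\Phi_t^\xi$ are compact, and $\varepsilon_m(x)\to0$ for each $x$. The sums tend to $0$ by (4) and dominated convergence. □

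By (4), the sites $|x|>n^2$ contribute $O(e^{-cn^2})$ to the sum defining $\gamma$. Jensen's inequality on the remaining sites shows that $\gamma(s)/s$ is nondecreasing. Also, $\gamma$ is convex and $\gamma(s)\le Ms$.

Fix $q\in\,]0,1]$ with $\gamma(2q)<0$. For $v\in H$ and $f:\mathbb Z^d\to H$ set

$$\|f\|=\Big(\sum_x|f(x)|^q\Big)^{1/q},\qquad |f|_\infty=\sup_x|f(x)|,$$

$$|v|_w=\sup_j2^{-j}|\langle v,e_j\rangle|,\qquad |f|_w=\sup_x|f(x)|_w .$$

Let $\ell^q=\{f:\|f\|<\infty\}$. The function $\|\cdot\|^q$ is subadditive, and $|f|_w\le|f|_\infty\le\sum_x|f(x)|\le\|f\|$. On bounded subsets of $H$, $|\cdot|_w$ induces the weak topology. We call $f\ne0$ *$\beta$-concentrated* if $|f|_w\ge\beta\|f\|$. By (4), there is $M_0\ge1$ such that

$$\|f_t\|\le M_0\|f\|,\qquad |f_t|_\infty\le M_0|f|_\infty\qquad(t\le1).$$

Let $\Lambda$ be finite. We say that $\hat X$ *follows $\xi$ on $\Lambda$ with precision $\delta$* during $[0,t]$ if, at each site of $\Lambda$, the two differ for a time at most $\delta$. By irreducibility, the probability of doing so and of ending in a prescribed configuration on $\Lambda$ has a positive lower bound, independent of the initial and final configurations. If $\xi$ is the same at all sites, this bound depends on $\Lambda$ only through its cardinality.

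The *$\Lambda$-coupling* is the pair $\hat X,\hat X'$ of copies started from $\eta$ that are independent on $\Lambda$ and identical off $\Lambda$. Primes refer to the second copy.

**3. Study of the moment exponent.**

3.1. *Uniformity in the initial configuration.* Set

$$Z_n(y)=\Big(\sum_x\|\Phi_n(x,y)\|^q\Big)^{1/q},\qquad z_s(n)=\sup_\eta\mathbb E_\eta Z_n(0)^s,\qquad \varphi_s(t)=\sup_{\eta,\ \|f\|\le1}\mathbb E_\eta\|f_t\|^s .$$

We have

$$\text{(6)}\qquad \|f_n\|^q\le\sum_y|f(y)|^qZ_n(y)^q .$$

For $s\ge q$, Jensen's inequality and the Markov property show that $\varphi_s\le z_s$ and that both are submultiplicative.

PROPOSITION 1. *For $s\ge q$, both $n^{-1}\log z_s(n)$ and $n^{-1}\log\varphi_s(n)$ tend to $\gamma(s)$.*

PROOF. Since $\sum_x\|\Phi_n(x,0)\|^s\le Z_n(0)^s$, the first limit is at least $\gamma(s)$.

Let $k=\lceil\sqrt n\rceil$, and let $Z'$ be defined as $Z_n(0)$ but from $\Phi_{k,k+n}$. Applying (4) on $[0,k]$ gives $z_s(k+n)\le e^{Ck}\sup_\eta\mathbb E_\eta Z'^s$. By (4) and (5), $Z'^q$ changes by $O(e^{-cn^2})$ if we drop the terms outside $B_{n^2}$ or alter the field outside $B_{n^2}$. By (3), for large $n$ the law of $\hat X_k$ on $B_{n^2}$ has density at most $2$ with respect to the stationary law. Therefore

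$$z_s(k+n)\le e^{Ck}n^C\Big(\mathbb E\sum_x\|\Phi_n(x,0)\|^s+e^{-cn^2}\Big),$$

and the first limit is $\gamma(s)$.

Next,

$$\|\Phi_n(x,0)\|\le\sum_{j\le m}|\Phi_n(x,0)e_j|+\sum_y\|\Phi_{1,n}(x,y)\|\varepsilon_m(y).$$

Minkowski's inequality in $L^{s/q}$ gives

$$z_s(n)^{q/s}\le m\,\varphi_s(n)^{q/s}+z_s(n-1)^{q/s}\sum_y\varepsilon_m(y)^q .$$

The last sum is arbitrarily small for large $m$, so the two limits agree. □

In particular, for some $\rho<1$,

$$\text{(7)}\qquad \varphi_q(n)\le z_q(n)\le C_0\rho^n .$$

3.2. *An AR(1) equation.* Let $Y$ be a stationary solution. Apply the Cauchy–Schwarz inequality to a moment of small order. By (2), (4) and property 2, each coordinate of $U(0,-n)Y_{-n}$ tends to $0$ in probability. Thus

$$\text{(8)}\qquad Y_0=\int_{-\infty}^0U(0,v)\,[b(X_v,Y_v)\,dv+\sigma(X_v)\,dW_v].$$

At site $0$, the drift part of (8) is bounded by $C\sum_nZ_n(0)$. Given $X$, the noise part is Gaussian, with second moment at most $C(\sum_nZ_n(0))^2$. Proposition 1 yields

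$$\text{(9)}\qquad \mathbb E[\,|Y_0(0)|^s\mid X_0]\le C\Big(\sum_nz_s(n)^{q/s}\Big)^{s/q}<\infty\qquad\text{if }s\ge q\text{ and }\gamma(s)<0 .$$

When $b=0$, the same estimates show that (8) defines a stationary solution.

If the system is bounded, then $\gamma(s)\le\gamma(q)<0$ for every $s\ge q$. So (9) proves Theorem 1.

From now on the hypotheses of Theorem 2 are in force. We extend $\mathbb P_\eta$ to a regular conditional probability given $X_0=\eta$. Statements involving $Y$ are understood for $\eta$ outside a translation invariant $\bar\mu$-null set. By (9), $\langle f,Y_0\rangle$ is defined for all $f\in\ell^q$.

Let $T$ be a rational time, or a stopping time of $\hat X$ with values in $\mathbb N\cup\{\infty\}$. Then

$$\text{(10)}\qquad \langle f,Y_0\rangle=\mathbf 1_{T<\infty}\langle f_T,Y_{-T}\rangle+J_T,$$

where $J_T$ is the contribution of $[-T,0]$ in (8). By property 3, given $\hat X$ up to time $T<\infty$, the law of $Y_{-T}$ is that of $Y_0$ under $\mathbb P_{\hat X_T}$. The drift part of $J_T$ and the conditional standard deviation of its noise part are at most $C\Sigma_T$, where $\Sigma_T=\sum_{0\le n<T}\|f_n\|$. Hence

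$$\text{(11)}\qquad \mathbb E_\eta|J_T|^s\le C_s\,\mathbb E_\eta\Sigma_T^s\qquad(s>0).$$

**4. Consequences of irreducibility.** With a positive kernel, one may keep a single site of $f$ and discard the others. Here they can cancel it. We isolate a site by subtracting two evolutions that differ only near that site.

4.1. *Local differences.* A *local difference* is an operator $D=\Phi^\xi_t-\Phi^{\xi'}_t$, where $t>0$ and $\xi,\xi'$ differ at finitely many sites. By Lemma 1 its blocks are compact and bounded by $Ce^{-r|x|-r|y|}$. Consequently, if $|f^k|_\infty\le1$ and $f^k(x)\to f(x)$ weakly for each $x$, then $Df^k\to Df$ in $\ell^q$.

LEMMA 2. *If $f$ is bounded and nonzero, the translates of the vectors $Df$ span a dense subspace of $\ell^q$.*

PROOF. Let $V$ be their closed span. It is invariant under translations. It is also invariant under each $\Phi^\xi_t$, because scenarios can be concatenated.

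Let $\xi'\equiv i_0$, and let $\xi$ equal $i_1$ at $y$ and $i_0$ elsewhere. By (N), the corresponding difference is

$$D_t=a_0\int_0^t\Phi^\xi_{t-s}\mathbf 1_y\Phi^{\xi'}_s\,ds,$$

where $\mathbf 1_y$ is restriction to the site $y$. Strong continuity and (4) give $t^{-1}D_tg\to a_0\mathbf 1_yg$ in $\ell^q$ as $t\downarrow0$, for every bounded $g$. So $\mathbf 1_yf\in V$ and $\mathbf 1_yV\subset V$.

It follows that $\{v:v\delta_0\in V\}$ is a nonzero closed subspace of $H$, invariant under the blocks of the adjoints of the $e^{t(A+a(i))}$. By (I), applied to its orthogonal complement, it equals $H$. □

PROPOSITION 2. *Let $\mathcal N$ be a family of nonnegative functions on $\ell^q\times\Xi$ with the following properties.*

(i) *Each $N(\cdot,\eta)$ is absolutely homogeneous, $N(\cdot,\eta)^q$ is subadditive, and $N(\theta_xf,\theta_x\eta)=N(f,\eta)\le\|f\|$.*

(ii) *For each finitely supported $f$, the functions $N(f,\cdot)$ are equicontinuous.*

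(iii) *For some $m$, $\inf_{N}\max_{j\le m}\sup_\eta N(e_j\delta_0,\eta)>0$.*

*Then for each $\beta>0$ there is $c>0$ such that the following holds. If $N\in\mathcal N$, $\eta\in\Xi$, $f\in\ell^q$, $|f|_\infty\le1$ and $|f|_w\ge\beta$, then for some $t\le1/c$,*

$$\mathbb P_\eta\big(N(f_t,\hat X_t)\ge c\big)\ge c .$$

PROOF. Suppose that the conclusion fails with $c=1/k$ for $N_k,\eta_k,f^k$. After a translation, $|f^k(0)|_w\ge\beta/2$. Along a subsequence, $f^k(x)\to f(x)$ weakly for each $x$, and $f(0)\neq0$.

By (i) and (ii), the $N_k^q$ are equicontinuous on $\ell^q\times\Xi$. We may therefore assume that $N_k\to N$ uniformly on compact sets. By (iii), $N\not\equiv0$. Thus $\{g:N(g,\cdot)\equiv0\}$ is a proper closed subspace, invariant under translations. Lemma 2 provides $D=\Phi^\xi_t-\Phi^{\xi'}_t$ and $\eta^*$ with $N(Df,\eta^*)>0$. Hence there are $c_1>0$ and a neighborhood $\mathcal O$ of $(Df,\eta^*)$ on which $N_k\ge c_1$ for large $k$.

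Use the $\Lambda$-coupling from $\eta_k$. Consider the event that the two copies follow $\xi$ and $\xi'$ on $\Lambda$ with precision $\delta$, and both equal $\eta^*$ on $\Lambda$ at time $t$. On this event $\hat X_t=\hat X'_t$ at every site.

Take $\Lambda$ large, then $\delta$ small. By (5), the blocks of $\Phi_t-\Phi'_t$ are then bounded by $Ce^{-r|x|-r|y|}$, with $C$ independent of $\Lambda$. Any prescribed finite number of them are as close as we wish to those of $D$. Since $Df^k\to Df$, we can fix $\Lambda$ and $\delta$ so that $((\Phi_t-\Phi_t')f^k,\hat X_t)\in\mathcal O$ on the event, for all large $k$.

On the event, one of $N_k(\Phi_tf^k,\hat X_t)$ and $N_k(\Phi'_tf^k,\hat X'_t)$ is then at least $2^{-1/q}c_1$. These variables have the same law, and the probability of the event is bounded below independently of $k$. This is a contradiction. □

4.2. *Existence of $\kappa$.*

PROPOSITION 3. *The function $\gamma$ has a unique zero $\kappa>0$. We have $\kappa>2q$, and $\gamma<0$ on $]0,\kappa[$.*

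PROOF. By convexity and (2), it suffices to find $s$ with $\gamma(s)>0$. Choose $m$ with $\sum_x\varepsilon_m(x)\le1/4$, and put $\beta=2^{-m-1}/m$. Since $|(I-\Pi_m)\Phi_1g|_\infty\le|g|_\infty/4$,

$$\text{(12)}\qquad |\Phi_1g|_\infty\ge|g|_\infty\quad\Longrightarrow\quad|\Phi_1g|_w\ge\beta|\Phi_1g|_\infty .$$

Let $\Gamma_n$ be the supremum of the norms of the blocks of $\Phi^\xi_k$, over all scenarios and all integers $k\le n$. The system is not bounded, so $\Gamma_n\to\infty$. For large $n$, choose $\xi$, $1\le k\le n$ and $y$ with $\|\Phi^\xi_k(0,y)\|\ge\Gamma_n/2$. Factoring out the first unit of time gives $\|\Phi^\xi_k(0,y)(I-\Pi_m)\|\le\Gamma_n/4$. Therefore the functions

$$N_n(g)=\Gamma_n^{-1}\sup_x|(\Phi^\xi_k\theta_xg)(0)|$$

satisfy (i)–(iii), with $\max_{j\le m}N_n(e_j\delta_0)\ge1/(4m)$.

Let $|f|_\infty=1$ and $|f|_w\ge\beta$. By Proposition 2, $N_n(f_t)\ge c$ with probability at least $c$ for some $t\le1/c$, where $c$ does not depend on $n$. If the field then follows a suitable translate of $\xi$, on a large box and with high precision, we get $|f_{t+k}|_\infty\ge c\Gamma_n/2$. Fix $n$ with $c\Gamma_n\ge4M_0$. We obtain $l\in\mathbb N$ and $\pi>0$, independent of $f$ and $\eta$, such that

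$$\mathbb P_\eta\big(\max_{j\le l}|f_j|_\infty\ge2\big)\ge\pi .$$

By (12), the argument can be restarted at the first integer $j$ with $|f_j|_\infty\ge2$. Starting from $e_1\delta_0$, we get $\sum_{j\le pl}\varphi_s(j)\ge(2^s\pi)^p$ for all $p$. Hence $\gamma(s)>0$ for large $s$. □

**5. Proof of Theorem 2, part I.** We show here that the tail has order $u^{-\kappa}$. For $\|f\|\le1$ and $\ell\ge1$, let

$$T_\ell=\inf\{n\in\mathbb N:\|f_n\|>\ell\}.$$

If $T_\ell$ is finite, then $\ell<\|f_{T_\ell}\|\le M_0\ell$.

5.1. *Growth requires concentration.* The principle behind the next lemma is familiar for directed polymers [see Junk and Lacoin (2024)].

LEMMA 3. *There is $K\ge1$ such that*

$$\epsilon(\beta):=\sup\{\mathbb P_\eta(T_K<\infty):\eta\in\Xi,\ \|f\|\le1,\ |f|_w\le\beta\}\longrightarrow0\qquad(\beta\to0).$$

PROOF. By Lemma 1, $|f_1|_\infty$ is uniformly small when $\|f\|\le1$ and $|f|_w$ is small. After one time step, it thus suffices to treat the case where $|f|_\infty$ is small.

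Let $Q_n$ be the right-hand side of (6), so that $\mathbb E_\eta Q_n\le C_0\rho^n$. Fix $n$. The variables $Z_n(y)^q$ are bounded. By (5), they are uniformly approximated by functions of the field in $y+B_R$ as $R\to\infty$. The sites are independent under $\mathbb P_\eta$, so

$$\operatorname{Var}_\eta Q_n\le o_R(1)+C_n|B_{2R}|\,|f|_\infty^q .$$

For any $n_1$,

$$\mathbb P_\eta\big(\sup_nQ_n>2C_0\big)\le C_0^{-2}\sum_{n\le n_1}\operatorname{Var}_\eta Q_n+\sum_{n>n_1}\rho^n .$$

Choose $n_1$ large, then $R$ large, then $|f|_\infty$ small. □

5.2. *A supermartingale.* We use a probabilistic analogue of the extremal norms of Barabanov (1988). For $0<h\le1$ set

$$\mathcal R_h(f,\eta)=\int_0^\infty e^{-ht}\,\mathbb E_\eta\|f_t\|^\kappa dt,\qquad \bar{\mathcal R}_h=\sup_{\eta,\ \|f\|\le1}\mathcal R_h(f,\eta),\qquad N_h=(\mathcal R_h/\bar{\mathcal R}_h)^{1/\kappa}.$$

These are finite because $\gamma(\kappa)=0$. For a stopping time $T$,

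$$\text{(13)}\qquad N_h(f,\eta)^\kappa=\bar{\mathcal R}_h^{-1}\,\mathbb E_\eta\int_0^Te^{-ht}\|f_t\|^\kappa dt+\mathbb E_\eta[e^{-hT}N_h(f_T,\hat X_T)^\kappa;\,T<\infty].$$

LEMMA 4. *We have $\bar{\mathcal R}_h\to\infty$ as $h\downarrow0$. For each $\beta>0$ there is $c_\beta>0$ such that $N_h(f,\eta)^\kappa\ge c_\beta\|f\|^\kappa$ for all small $h$, all $\eta$ and all $\beta$-concentrated $f$.*

PROOF. Suppose that $\bar{\mathcal R}_h$ stays bounded. Then $\int_0^\infty\mathbb E_\eta\|f_t\|^\kappa dt\le C\|f\|^\kappa$. Since $\|f_t\|\le M_0\|f_s\|$ for $t-1\le s\le t$, the function $\varphi_\kappa$ is bounded. The Markov property then gives

$$t\,\mathbb E_\eta\|f_t\|^\kappa\le\sup\varphi_\kappa\int_0^t\mathbb E_\eta\|f_s\|^\kappa ds\le C\|f\|^\kappa .$$

So $\varphi_\kappa(n)<1$ for some $n$, which contradicts $\gamma(\kappa)=0$.

The lower bound follows from Proposition 2 and (13) with $T=t$, once we check that the $N_h$ with small $h$ satisfy (i)–(iii). Property (i) is Minkowski's inequality.

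*Property* (iii). By (i), the supremum of $N_h(v\delta_0,\eta)$ over $|v|\le1$ and $\eta$ equals $1$. By (13) with $T=1$,

$$N_h((I-\Pi_m)v\delta_0,\eta)^\kappa\le C/\bar{\mathcal R}_h+\Big(\sum_x\varepsilon_m(x)^q\Big)^{\kappa/q}.$$

For $m$ large and $h$ small, we deduce that $N_h(e_j\delta_0,\eta)^q\ge1/(2m)$ for some $j\le m$ and some $\eta$.

*Property* (ii). Let $f$ be finitely supported. Let $\tilde f_t$ be its evolution with $a$ switched off outside the cone $|x|\le V(1+t)$. For $n<t\le n+1$, put $g_t=\Phi_{n,t}\tilde f_n-\tilde f_t$. Duhamel's formula and (4) give

$$\|g_t\|\le Ce^{Mn-rV(n+1)/2},\qquad f_t-\tilde f_t=g_t+\sum_{1\le n<t}\Phi_{n,t}g_n .$$

The functional

$$[\phi]_\eta=\Big(\bar{\mathcal R}_h^{-1}\int_0^\infty e^{-ht}\,\mathbb E_\eta\|\phi_t\|^\kappa dt\Big)^{q/\kappa}$$

is subadditive. By the Markov property, $[\mathbf 1_{t>n}\Phi_{n,t}g_n]_\eta\le\sup\|g_n\|^q$. Hence $[f-\tilde f]_\eta\to0$ as $V\to\infty$, uniformly in $\eta$ and in small $h$.

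Now fix $V$. The process $\tilde f$ depends only on $(\hat X_t(x):t\ge|x|/V-1)$. Suppose that $\eta=\eta'$ on $B_R$, with $R$ large. By (3), the laws of this family under $\mathbb P_\eta$ and $\mathbb P_{\eta'}$ have mutual densities at most $\prod_{|x|>R}(1+Ce^{-c|x|/V})$. This product tends to $1$ as $R\to\infty$. Since $[f]_\eta=N_h(f,\eta)^q$, property (ii) follows. □

PROPOSITION 4. *For $\|f\|\le1$ and $\ell\ge1$,*

$$\text{(14)}\qquad \mathbb P_\eta(T_\ell<\infty)\le C\ell^{-\kappa},\qquad \mathbb E_\eta\Sigma_{T_\ell}^{\kappa+1}\le C\ell .$$

*For each $\beta>0$ there are $\beta',c>0$ such that, if also $|f|_w\ge\beta$,*

$$\text{(15)}\qquad \mathbb P_\eta(T_\ell<\infty,\ f_{T_\ell}\text{ is }\beta'\text{-concentrated})\ge c\,\ell^{-\kappa}.$$

PROOF. Write $p(\ell)=\mathbb P_\eta(T_\ell<\infty)$, and $p_{\beta'}(\ell)$ for the probability in (15). Take $T=T_\ell$ in (13) and let $h\downarrow0$. Lemma 4 gives $p_{\beta'}(\ell)\le c_{\beta'}^{-1}\ell^{-\kappa}$. Lemma 3, applied at time $T_\ell$, gives

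$$\text{(16)}\qquad p(KM_0\ell)\le p_{\beta'}(\ell)+\epsilon(\beta')\,p(\ell).$$

Choose $\beta'$ with $\epsilon(\beta')(KM_0)^\kappa\le1/2$. Iterating (16) shows that $\ell^\kappa p(\ell)$ is bounded.

By (7), the first term in (13) is at most $C\ell^{\kappa-q}/\bar{\mathcal R}_h$, which tends to $0$. If $|f|_w\ge\beta$, we obtain $c_\beta\beta^\kappa\le(M_0\ell)^\kappa p(\ell)$. Inserting both bounds on $p$ in (16), with $\beta'$ small, proves (15).

Finally, for $j\in\mathbb Z$ let $\nu_j$ be the number of $n$ with $2^{j-1}<\|f_n\|\le2^j$. Apply (7) at the first such $n$. Given $\nu_j\ge1$, the variable $\nu_j$ has a geometric tail bound, uniformly in $j$. So $\mathbb E_\eta\nu_j^{\kappa+1}\le C\min(1,2^{-j\kappa})$. Since $\Sigma_{T_\ell}\le\sum_{2^j<2\ell}2^j\nu_j$, Minkowski's inequality gives the second part of (14). □

5.3. *Order of the tail.*

PROPOSITION 5. *The following hold uniformly in $\eta$ and in $\|f\|\le1$.*

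(i) *$u^\kappa\mathbb P_\eta(|\langle f,Y_0\rangle|>u)\le C$ for all $u>0$.*

(ii) *This quantity tends to $0$ as $u\to\infty$ and $|f|_w\to0$.*

(iii) *If $|f|_w\ge\beta$ and $u\ge1$, then $u^\kappa\mathbb P_\eta(\langle f,Y_0\rangle>u)\ge c(\beta)>0$.*

PROOF. For $u\ge1$, the probability in (i) is at most $\mathbb P_\eta(T_u<\infty)+\mathbb P_\eta(|J_{T_u}|>u)$. So (i) follows from (11) and (14). In the same way, $\mathbb P_\eta(\Sigma_\infty>u)\le Cu^{-\kappa}$.

Using (10) at $T_K$ and then (i), we bound the quantity in (ii) by $C/u+C\epsilon(|f|_w)$.

For (iii), set

$$V_t=\int_0^t\sum_x|\sigma(\hat X_s(x))^*f_s(x)|^2ds .$$

Then $V_\infty$ is the conditional variance of the noise part of $\langle f,Y_0\rangle$. The single function $N=C^{-1}(\mathbb E_\eta V_1)^{1/2}$ satisfies the hypotheses of Proposition 2. Indeed, continuity in $\eta$ follows from (5), and $\sigma(i)^*e_j\ne0$ for some $i,j$.

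Thus, for $\beta'$-concentrated $f$ with $\|f\|=1$, we have $\mathbb E_\eta V_t\ge c$ at a fixed large time $t$. As $V_t$ is bounded, $\mathbb P_\eta(V_\infty\ge c)\ge c$ for a smaller $c$. By (15) and the Markov property, every $f$ as in (iii) satisfies

$$\mathbb P_\eta(V_\infty\ge cu^2)\ge cu^{-\kappa}.$$

For a large constant $C_1$, the event $\{V_\infty\ge cu^2,\ \Sigma_\infty\le C_1u\}$ therefore has probability at least $cu^{-\kappa}/2$. It depends only on $X$. On this event the drift part is at most $CC_1u$ in absolute value. The noise part exceeds $(CC_1+1)u$ with conditional probability bounded below. □

**6. The renewal equation.**

6.1. *Notation.* In finite dimension, exact tails are usually derived from a renewal theorem. Kesten (1973) and Guivarc'h and Le Page (2016) use a Markov renewal theorem over the compact sphere. Goldie (1991) and Mirek (2011) treat asymptotically linear maps, and Roitershtein (2007) treats Markov-dependent coefficients. Without irreducibility, logarithmic factors can occur already in dimension two [Damek and Zienkiewicz (2018)]. Our sphere is not compact, so we study the limit points of an approximate renewal equation directly.

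From now on, $f$ denotes a $k$-tuple of elements of $\ell^q$, with $k$ fixed. Thus $\langle f,Y_0\rangle\in\mathbb R^k$. Each norm of a tuple is the maximum of the norms of its components, and $T_\ell$ and $\Sigma_T$ are defined accordingly. Estimates (7), (11), (14) and Proposition 5 carry over, with $|\langle f,Y_0\rangle|$ in (iii).

Fix a Lipschitz function $\psi:\mathbb R^k\to[0,1]$, equal to $0$ on the ball of radius $2c_0$ and to $1$ outside some larger ball. Set

$$F_u(f,\eta)=u^\kappa\,\mathbb E_\eta\psi(\langle f,Y_0\rangle/u).$$

This function is translation invariant, $0\le F_u\le C\|f\|^\kappa$, and $F_u(\lambda f,\eta)=\lambda^\kappa F_{u/\lambda}(f,\eta)$.

For random vectors $V,V'$ and $\varepsilon\le c_0$,

$$\text{(17)}\qquad \mathbb E|\psi(V/u)-\psi(V'/u)|\le C\varepsilon\,\mathbb P(|V|>c_0u)+\mathbb P(|V-V'|>\varepsilon u).$$

With Proposition 5, this gives

$$\text{(18)}\qquad F_u(f,\eta)-F_u(g,\eta)\to0\qquad\text{as }u\to\infty\text{ and }|f-g|_w\to0,$$

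uniformly in $\eta$ and for bounded $\|f\|$ and $\|g\|$.

Now apply (17) to (10). For $\|f\|\le1$, estimates (11) and (14) give

$$(u\ell)^\kappa\,\mathbb P_\eta(|J_{T_\ell}|>\varepsilon u\ell)\le C\varepsilon^{-\kappa-1}/u .$$

We obtain the renewal equation

$$\text{(19)}\qquad F_{u\ell}(f,\eta)=\ell^\kappa\,\mathbb E_\eta[F_u(f_{T_\ell}/\ell,\hat X_{T_\ell});\,T_\ell<\infty]+o(1).$$

The error tends to $0$ as $u\to\infty$, *uniformly in $\ell\ge1$*, in $\eta$ and in $\|f\|\le1$. Likewise, for fixed rational $t$ and any fixed $f$,

$$\text{(20)}\qquad F_u(f,\eta)=\mathbb E_\eta F_u(f_t,\hat X_t)+o(1).$$

6.2. *Splitting into clusters.* The next lemma uses the concentration-compactness idea of Lions (1984), in the spirit of Mukherjee and Varadhan (2016) and Bates and Chatterjee (2020).

LEMMA 5. *For each $\varepsilon>0$ there are $\delta\in\,]0,1[$, $R$ and $u_0$ with the following property. If $\|g\|\le M_0$, the set $\{x:|g(x)|_w>\delta\}$ can be partitioned into sets of diameter at most $R$ so that the restrictions $g^i$ of $g$ to these sets satisfy*

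$$\Big|F_u(g,\eta)-\sum_iF_u(g^i,\eta)\Big|\le\varepsilon\qquad\text{for all }\eta\text{ and all }u\ge u_0 .$$

PROOF. First let $f,f'$ have bounded norm and be supported on single sites $x,x'$. By (10) at a fixed time $n$ and Proposition 5(i), as $u\to\infty$,

$$\text{(21)}\qquad u^\kappa\mathbb P_\eta(|\langle f,Y_0\rangle|>u,\ |\langle f',Y_0\rangle|>u)\le o(1)+C\,\mathbb E_\eta(\|f_n\|\,\|f'_n\|)^{\kappa/2}.$$

By (5) and the independence of the sites, the expectation is at most $C\varphi_{\kappa/2}(n)^2+o(1)$ as $|x-x'|\to\infty$. Also $\varphi_{\kappa/2}(n)\to0$. So the left-hand side of (21) tends to $0$ uniformly as $u$ and $|x-x'|$ tend to infinity.

By (18), for small $\delta$ we may replace $g$ by its restriction to $\{|g(x)|_w>\delta\}$. This set has at most $m=k(M_0/\delta)^q$ points. Join two points when their distance is at most $R'$, and take the connected components. Their diameters are at most $R=mR'$.

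Let $y_i=\langle g^i,Y_0\rangle/u$ and $\varepsilon'<c_0/m$. Suppose that at most one $|y_i|$ exceeds $\varepsilon'$. Then

$$\Big|\psi\Big(\sum_iy_i\Big)-\sum_i\psi(y_i)\Big|\le Cm\varepsilon'\,\mathbf 1_{\max|y_i|>c_0}.$$

This case contributes at most $Cm^2\varepsilon'$ to the error. Otherwise, two sites at distance greater than $R'$ both satisfy $|\langle g(x),Y_0(x)\rangle|>\varepsilon'u/m$, and (21) applies. Choose $\varepsilon'$ small, then $R'$ and $u_0$ large. □

6.3. *Limit points.*

LEMMA 6. *Every sequence of values of $u$ tending to infinity has a subsequence along which, for almost every $\eta$, $F_u(f,\eta)$ converges for all $f$.*

PROOF. Fix $f$ and $n$. Let $f_n^\Lambda$ be computed with $a$ switched off outside a large box $\Lambda$. By (20), (5) and (18), for large $\Lambda$ and $u$, the function $F_u(f,\cdot)$ is uniformly close to $\Theta(\eta)=\mathbb E_\eta F_u(f^\Lambda_n,\hat X_n)$.

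By the Poincaré inequality, the one-site semigroup contracts centered functions in $L^2(\mu)$ by a factor $e^{-ct}$. This property passes to products. Freeze the trajectory inside $\Lambda$, and apply it to the sites outside $\Lambda$. We find that the $L^2(\bar\mu)$-distance from $\Theta$ to the finite-dimensional space of functions of $\eta|_\Lambda$ is at most

$$Ce^{-cn}\sup_\eta\mathbb E_\eta\|f_n^\Lambda\|^\kappa\le Ce^{-cn}(\varphi_\kappa(n)+1).$$

This tends to $0$ with $n$, because $\gamma(\kappa)=0$. The bounded sequence $F_u(f,\cdot)$ is thus relatively compact in $L^2(\bar\mu)$. Extract a subsequence converging almost everywhere for each $f$ in a countable dense set. By (18), it converges for all $f$. □

Let $\mathcal G$ be the set of these limits. If $G\in\mathcal G$ is the limit along $(u_j)$, then

$$G^\lambda(f,\eta)=\lambda^{-\kappa}G(\lambda f,\eta)$$

is the limit along $(u_j/\lambda)$. So $G^\lambda\in\mathcal G$. All elements of $\mathcal G$, and their convex combinations, have the following properties with the same constants.

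(a) $0\le G\le C\|f\|^\kappa$, and $G\ge c(\beta)\|f\|^\kappa$ if $f$ is $\beta$-concentrated.

(b) On $\|\cdot\|$-bounded sets, $G(\cdot,\eta)$ is uniformly continuous for $|\cdot|_w$, uniformly in $\eta$. Also $G/\|f\|^\kappa\to0$ as $|f|_w/\|f\|\to0$.

(c) With $\zeta_t=(f_t,\hat X_t)$, we have $G(f,\eta)=\mathbb E_\eta G(\zeta_t)$ for rational $t$. If $\|f\|\le1$, then also $G(f,\eta)=\mathbb E_\eta[G(\zeta_{T_\ell});T_\ell<\infty]$.

These follow from Proposition 5, (18)–(20) and dominated convergence.

**7. Proof of Theorem 2, part II.** We show that limit points are homogeneous, and then that there is only one.

7.1. *Homogeneity.* The argument adapts the martingale proof of the theorem of Choquet and Deny (1960).

PROPOSITION 6. *$G^\lambda=G$ for all $G\in\mathcal G$ and $\lambda>0$.*

PROOF. Fix $\beta>0$.

*Step 1: two evolutions that differ by a dilation.* Let $\xi\equiv i_0$. Strong continuity of $e^{t(A+a(i_0))}$ on the vectors $e_j\delta_0$ shows that $|\Phi^\xi_tf-f|_w\to0$ as $t\downarrow0$, uniformly for $\|f\|\le1$. Fix a rational $t\in\,]0,1]$ for which this quantity is at most $\beta/4$.

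Let $0\le\tau\le t$ and $\lambda=e^{a_0\tau}$. Let $\xi'$ equal $i_1$ at all sites until time $\tau$, and $i_0$ afterwards. By (N), $\Phi_t^{\xi'}=\lambda\Phi^\xi_t$.

Let $\|f\|=1$, $|f|_w\ge\beta$ and $\delta>0$. Take for $\Lambda$ a wide neighborhood of the set where $|f(x)|$ exceeds a small threshold. Its cardinality is bounded independently of $f$. In the $\Lambda$-coupling, require the two copies to follow $\xi$ and $\xi'$ with high precision and to end at $i_0$ on $\Lambda$. Use (5) for the part of $f$ above the threshold, and (4) for the rest. With probability at least some $\pi>0$, independent of $f$ and $\eta$, we get

$$\text{(22)}\qquad \hat X_t=\hat X_t',\qquad |f'_t-\lambda f_t|_w\le\delta,\qquad |f_t|_w\ge\beta/2,\qquad |f_t'|_w\ge\beta/2 .$$

*Step 2: a pointwise bound.* Fix $n$ and let $h=n^{-1}\sum_{0\le j<n}G^{\lambda^j}$. Then $|h^\lambda-h|\le C\|f\|^\kappa/n$. Put

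$$\varrho=\sqrt{G/h},\qquad \Delta(\zeta)=\sqrt{Gh}\,(\zeta)-\mathbb E_\eta\sqrt{Gh}\,(\zeta_t),\qquad \zeta=(f,\eta).$$

Expanding the square and using (c), we find

$$\text{(23)}\qquad \mathbb E_\eta\Big(\sqrt{G(\zeta_t)}-\varrho(\zeta)\sqrt{h(\zeta_t)}\Big)^2=2\varrho(\zeta)\Delta(\zeta).$$

In particular $\Delta\ge0$. Define $\tilde\varrho$ and $\tilde\Delta$ in the same way from $G^\lambda$ and $h^\lambda$. Then $\tilde\varrho(f,\eta)=\varrho(\lambda f,\eta)$.

Let $\varepsilon>0$, and let $f$ be as in Step 1. By (a) and (b), we can choose $\delta$ so that $|\varrho(\zeta'_t)-\tilde\varrho(\zeta_t)|\le\varepsilon$ on the event (22). On that event $h(\zeta_t')$ and $h^\lambda(\zeta_t)$ are bounded below.

Suppose that $(\Delta+\tilde\Delta)(\zeta)$ is below a sufficiently small constant, depending on $\beta,\varepsilon,\pi$. By (23) and Chebyshev's inequality, some outcome in (22) satisfies both

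$$|\varrho(\zeta'_t)-\varrho(\zeta)|\le\varepsilon\qquad\text{and}\qquad|\tilde\varrho(\zeta_t)-\tilde\varrho(\zeta)|\le\varepsilon .$$

Then $|\varrho(\zeta)-\tilde\varrho(\zeta)|\le3\varepsilon$. Recall that $G=\varrho^2h$ and $G^\lambda=\tilde\varrho^2h^\lambda$. If instead $(\Delta+\tilde\Delta)(\zeta)$ is above that constant, we use (a). In both cases,

$$\text{(24)}\qquad |G^\lambda-G|(\zeta)\le C_\beta(\varepsilon+1/n)\|f\|^\kappa+C_{\beta,\varepsilon}(\Delta+\tilde\Delta)(\zeta).$$

The constants do not depend on $G$. Applying (24) to the dilates of $G$ extends it to all $\beta$-concentrated $f$.

*Step 3: passage to the limit.* Fix $\|f\|\le1$, and work under the stationary law $\mathbb P$. By (c) and concavity, $\sqrt{Gh}\,(\zeta_s)$ is a nonnegative supermartingale along rational times. Since $t\le1$, telescoping gives $\sum_{j\in\mathbb N}\mathbb E\Delta(\zeta_j)<\infty$. The same holds for $\tilde\Delta$. As $T_\ell\to\infty$ with $\ell$,

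$$\mathbb E[(\Delta+\tilde\Delta)(\zeta_{T_\ell});\,T_\ell<\infty]\to0 .$$

By (14), $\mathbb E[\|f_{T_\ell}\|^\kappa;T_\ell<\infty]\le C$. Since $\varepsilon$ and $n$ are arbitrary, (24) gives

$$\text{(25)}\qquad \mathbb E\big[\,|G^\lambda-G|(\zeta_{T_\ell});\ T_\ell<\infty,\ f_{T_\ell}\text{ is }\beta\text{-concentrated}\big]\longrightarrow0 .$$

The values of $\lambda$ for which (25) holds for every $G\in\mathcal G$ form a multiplicative group. It contains $[1,e^{a_0t}]$, so it contains every $\lambda>0$.

By (b), the part of the expectation where $f_{T_\ell}$ is not $\beta$-concentrated tends to $0$ with $\beta$, uniformly in $\ell$. Hence (c) gives $\int|G^\lambda-G|(f,\eta)\,\bar\mu(d\eta)=0$. Dilation removes the restriction $\|f\|\le1$. By continuity, the exceptional null set can be chosen independent of $f$ and $\lambda$. □

7.2. *The field seen from a peak.* Lemma 6 gives convergence only almost everywhere, whereas (19) samples the field on a rare event. We need to know that this sampling does not favor small sets.

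LEMMA 7. *For $\|f\|\le1$, $\ell\ge1$ and measurable $\chi\ge0$ on $\Xi$,*

$$\mathbb E\sum_{n,x}\mathbf 1_{|f_n(x)|_w>\ell}\;\chi(\theta_x\hat X_n)\le C\ell^{-\kappa}\int\chi\,d\bar\mu .$$

PROOF. We may assume that $k=1$. The indicator vanishes unless $|\langle f_n(x),e_j\rangle|>2^j\ell$ for some $j$. Put $g_n=U_n(e_j\delta_0)$. By stationarity, $(\langle f_n(x),e_j\rangle,\theta_x\hat X_n)$ has the law of $(\langle\theta_xf,g_n\rangle,X_0)$.

We have $\sum_x|\langle\theta_xf,g_n\rangle|^q\le\|g_n\|^q$. So the number of $x$ with $|\langle\theta_xf,g_n\rangle|>2^j\ell$ is at most $(\|g_n\|/2^j\ell)^q$. It is zero until $\|g_n\|$ first exceeds $2^j\ell$. Estimates (7) and (14) hold for $U$ as well as for $\Phi$. Given $X_0$, the expected number of such pairs $(n,x)$ is therefore at most $C(2^j\ell)^{-\kappa}$. Sum over $j$. □

7.3. *Convergence of $F_u$.* Let $G=\lim F_{u_j}$ be an element of $\mathcal G$. Fix $\varepsilon>0$, take $\delta$ and $R$ from Lemma 5, and set

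$$\chi_j(\eta)=\sup\{|F_{u_j}-G|(g,\eta):\ \|g\|\le M_0,\ \operatorname{supp}g\subset B_R\}.$$

This set of $g$ is totally bounded for $|\cdot|_w$. By (18), $\chi_j\to0$ almost everywhere. The $\chi_j$ are bounded, so $\int\chi_j\,d\bar\mu\to0$.

Lemma 5 passes to the limit $G$. Thus, for $\|g\|\le M_0$ and large $j$,

$$|F_{u_j}-G|(g,\eta)\le2\varepsilon+\sum_{x:\,|g(x)|_w>\delta}\chi_j(\theta_x\eta).$$

By (c) and Proposition 6, $G$ satisfies the renewal equation exactly:

$$G(f,\eta)=\ell^\kappa\,\mathbb E_\eta[G(f_{T_\ell}/\ell,\hat X_{T_\ell});\,T_\ell<\infty].$$

Subtract this from (19), and use (14) and Lemma 7. For $\|f\|\le1$,

$$\sup_{\ell\ge1/\delta}\int|F_{u_j\ell}-G|(f,\eta)\,\bar\mu(d\eta)\le o_j(1)+C\varepsilon+C\delta^{-\kappa}\int\chi_j\,d\bar\mu .$$

Fix $j$ large. The numbers $u_j\ell$ then cover a half-line. Since $\varepsilon$ is arbitrary, $F_u(f,\cdot)\to G(f,\cdot)$ in $L^1(\bar\mu)$. In particular, $u^\kappa\mathbb E\psi(\langle f,Y_0\rangle/u)$ converges.

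The condition that $\psi=1$ near infinity can be removed. Indeed, changing $\psi$ outside a ball of radius $R'$ changes this quantity by at most $CR'^{-\kappa}$. By linearity, convergence holds for every bounded Lipschitz $\psi$ on $\mathbb R^k$ vanishing near $0$.

7.4. *Conclusion.* Taking $f=(e_j\delta_x)_{j\le m,\,x\in\Lambda}$ proves the first assertion of Theorem 2 with $\Pi_mY_0$ in place of $Y_0$. It remains to remove the projection. The equation on $[-1,0]$ gives

$$|(I-\Pi_m)Y_0(0)|\le\sum_y\varepsilon_m(y)\,|Y_{-1}(y)|+J,$$

where $J$ has all moments. Let $p(u)=\mathbb P(|Y_0(0)|>u)$, and take $m$ so large that $\sum_y\varepsilon_m(y)^{q/2}\le1/4$. A union bound gives

$$\text{(26)}\qquad \mathbb P(|(I-\Pi_m)Y_0(0)|>u/2)\le\sum_yp\big(u\,\varepsilon_m(y)^{-1/2}\big)+\mathbb P(J>u/4).$$

With Proposition 5(i), this yields

$$p(u)\le C_mu^{-\kappa}+\sum_yp\big(u\,\varepsilon_m(y)^{-1/2}\big).$$

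Iterate this inequality. By (9), $p(u)\le Cu^{-q}$, so the remainder tends to $0$, and we get $p(u)\le Cu^{-\kappa}$. Inserting this in (26) gives

$$\lim_{m\to\infty}\limsup_{u\to\infty}u^\kappa\,\mathbb P(|(I-\Pi_m)Y_0(0)|>u)=0 .$$

Inequality (17), used in $H^\Lambda$, now proves the first assertion of Theorem 2.

Let $V$ be $|Y_0(0)|$ or $\langle f,Y_0\rangle$. Apply that assertion to a Lipschitz function of $V/u$ lying between $\mathbf 1_{]1+\varepsilon,\infty[}$ and $\mathbf 1_{]1,\infty[}$. We obtain

$$\limsup_{u\to\infty}u^\kappa\mathbb P(V>u)\le(1+\varepsilon)^\kappa\liminf_{u\to\infty}u^\kappa\mathbb P(V>u)<\infty .$$

So the limits $L$ and $L(f)$ exist. They are positive by Proposition 5(iii). This proves Theorem 2. □

**8. Application to scalar equations.** We prove Corollary 1, and then give a simple sufficient condition for (2). Let $P$ be the symbol of $A$.

PROOF OF COROLLARY 1. On the lattice $H=\mathbb R$, and (S) and (I) are immediate.

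In the continuum, $H=L^2([0,1[^d)$. For $t\le1$, the kernel of $e^{tA}$ is bounded by

$$Ct^{-d/2p}\exp\big(-c(|x|^{2p}/t)^{1/(2p-1)}\big)$$

[Friedman (1964), Chapter 9]. The blocks are therefore Hilbert–Schmidt, and Young's inequality gives (S).

To check (I), let $v\ne0$ belong to an invariant subspace, and let $v'$ be orthogonal to that subspace. Then $\langle S_t(x)v,v'\rangle=0$ for all $x\in\mathbb Z^d$ and $t>0$. Up to a constant, these numbers are the Fourier coefficients of the continuous periodic function

$$k\longmapsto\sum_{n\in2\pi\mathbb Z^d}e^{tP(k+n)}\,\hat v(k+n)\,\overline{\hat v'(k+n)} ,$$

which must therefore vanish. No polynomial $P(\cdot+n)-P$ with $n\ne0$ is zero, since $\operatorname{Re}P\to-\infty$. So for almost every $k$ the exponents $P(k+n)$ are distinct. Take the Laplace transform over $t\ge1$ and read off the residues. This gives $\hat v\,\overline{\hat v'}=0$ almost everywhere. Both transforms are analytic, so $v'=0$, and (I) holds.

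By Plancherel's theorem, $\|e^{tA}\|=e^{\omega t}$. The Dyson series, with $a-\min a$ as perturbation, gives $\|U^\xi_t\|\le e^{(\max a+\omega)t}$. So the system is bounded if $\max a+\omega\le0$.

Conversely, (4) gives

$$\text{(27)}\qquad e^{\omega n}\le\sum_x\|S_n(x)\|\le Cn^{2d}\max_x\|S_n(x)\|+Ce^{-cn^2}.$$

If $\max a+\omega>0$, the constant scenario that maximizes $a$ therefore has exponentially growing blocks, and the system is not bounded. In that case (2) prevents $a$ from being constant, so (N) holds. □

PROPOSITION 7. *Let $A$ be as in Corollary 1, let the $a(i)$ be real, and put $\bar a=\sum_ia(i)\mu(i)$. If $\bar a+\omega<0$, then* (2) *holds once all jump rates are multiplied by a sufficiently large constant.*

PROOF. By (27) and the bound $\|S_n(x)\|\le e^{\omega n}$, we can fix $n$ with $e^{\bar an}\sum_x\|S_n(x)\|<1$.

As the rates grow, each function $s\mapsto a(\hat X_s(x))$ converges to $\bar a$ in the weak-$*$ topology of $L^\infty[0,n]$, in probability and uniformly in $\eta$. Here $s\mapsto S_s(x)$ is norm continuous for $s>0$. So each term of the Dyson series for $\Phi_n(x,0)$ converges in norm, in probability, to the corresponding term for the constant $\bar a$. By dominated convergence,

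$$\sup_\eta\mathbb E_\eta\sum_x\|\Phi_n(x,0)\|<1$$

for large rates. This quantity is submultiplicative in $n$, so $\gamma(1)<0$. □

As an illustration, take $A=-(1+\Delta)^2$ on $\mathbb R^d$, whose kernel changes sign. Take two regimes with $a(1)>0$ and $a(1)\mu(1)+a(2)\mu(2)<0$, and any nonzero $\sigma$. If the switching is fast enough, then for every bounded $b$, every stationary solution satisfies

$$\mathbb P\big(\|Y_0\|_{L^2([0,1[^d)}>u\big)\sim Lu^{-\kappa},\qquad 0<L<\infty .$$

## REFERENCES

Alsmeyer, G. and Behme, A. (2026). Tail behavior of Markov-modulated generalized Ornstein–Uhlenbeck processes. Preprint, arXiv:2601.09314.

Barabanov, N. E. (1988). Lyapunov indicator of discrete inclusions. I. *Autom. Remote Control* **49** 152–157.

Bardet, J.-B., Guérin, H. and Malrieu, F. (2010). Long time behavior of diffusions with Markov switching. *ALEA* **7** 151–170.

Bates, E. and Chatterjee, S. (2020). The endpoint distribution of directed polymers. *Ann. Probab.* **48** 817–871.

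Buraczewski, D., Damek, E. and Mikosch, T. (2016). *Stochastic Models with Power-Law Tails.* Springer, Cham.

Choquet, G. and Deny, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* **250** 799–801.

Damek, E. and Zienkiewicz, J. (2018). Affine stochastic equation with triangular matrices. *J. Difference Equ. Appl.* **24** 520–542.

de Saporta, B. and Yao, J.-F. (2005). Tail of a linear diffusion with Markov switching. *Ann. Appl. Probab.* **15** 992–1018.

Erhard, D., den Hollander, F. and Maillard, G. (2014). The parabolic Anderson model in a dynamic random environment: Basic properties of the quenched Lyapunov exponent. *Ann. Inst. H. Poincaré Probab. Statist.* **50** 1231–1275.

Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall, Englewood Cliffs, NJ.

Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

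Guivarc'h, Y. and Le Page, É. (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 503–574.

Junk, S. and Lacoin, H. (2024). The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.

Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

Lawley, S. D., Mattingly, J. C. and Reed, M. C. (2015). Stochastic switching in infinite dimensions with applications to random parabolic PDE. *SIAM J. Math. Anal.* **47** 3035–3063.

Lions, P.-L. (1984). The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1** 109–145.

Mirek, M. (2011). Heavy tail phenomenon and convergence to stable laws for iterated Lipschitz maps. *Probab. Theory Related Fields* **151** 705–734.

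Mukherjee, C. and Varadhan, S. R. S. (2016). Brownian occupation measures, compactness and large deviations. *Ann. Probab.* **44** 3934–3964.

Roitershtein, A. (2007). One-dimensional linear recursions with Markov-dependent coefficients. *Ann. Appl. Probab.* **17** 572–608.
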